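# A generating-function proof of the factorised R-matrix of the multispecies harmonic process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casini, Frassek and Giardinà showed that the R-matrix of the multispecies harmonic process is a permutation times two ratios of Gamma functions. We give a short proof of this theorem. On powers of linear forms the two factors act through the binomial theorem, and the Lax matrices become ordinary matrices of functions. Each defining equation then reduces to a one-line identity for a projector. We also prove that the two orders of factorisation give the same operator. As applications we rederive the Hamiltonian of the open chain from the transfer matrix, and its absorbing duality.

## 1 Introduction and main results

### 1.1 The boundary-driven multispecies harmonic process

The harmonic process is a particle system on a chain in which any number of particles may leave a site in one jump. Its generator, reservoirs included, was identified in [2] with the Hamiltonian of an open non-compact XXX chain. Casini, Frassek and Giardinà [1] extended this to $M$ species. Their bulk rates are a rational limit of those in [3], and the underlying stochastic R-matrix was seen to factorise in [4]. The main theorem of [1] gives this factorisation in operator form. It is Theorem 3.1 below.

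### 1.2 Integrability

**R-matrix.** Three earlier arguments are relevant.

- The proof in [1, §3.2] follows Derkachov [5]. Parameter shifts turn each defining equation into a system of commutation relations. Similarity transformations and blockwise operator identities give the converse, and a recurrence solves the system. Both orders of the factors are shown to solve the Yang–Baxter equation, but their equality is only stated.
- Derkachov and Manashov [7] construct the factors for generic $sl(M+1)$ modules by coherent states. They import the equation for the kernel from the principal series of $SL(M+1,\mathbb C)$.
- The shortest arguments we know are those of Chicherin and Kirschner [8, §2.1] and Kirschner [9, §4]. They use an extra oscillator and obtain the factors as complex powers of first-order operators, through a canonical transformation or a contour integral. For one factor an operator remainder must be removed by restricting to homogeneous functions. To reach Theorem 3.1 one must still identify these powers with ratios of Gamma functions and compare the two orders.

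We test the operators of the theorem directly on a generating function. Each defining equation then takes the form
$$(A+\delta Q)B=A(B+\delta Q),$$
where $A,B,Q$ are matrices with commuting entries and $AQ=QB$. This uses only the binomial theorem and the Leibniz rule. There is no system to solve, no integral, and no remainder to remove.

The ingredients have precedents. For $M=1$, Lemma 3.2 is [6, (3.3)]. Moving a Lax matrix onto the parameter of a coherent state is done in [7, §2]. The projector algebra is that of [8, §2], and similar refactorisations underlie Yang–Baxter maps [10]. Our contribution is to build the projectors from the generating parameter, which lets these observations combine into a direct proof.

**K-matrix and transfer matrix.** Theorem 4.2 recovers the Hamiltonian from Sklyanin's transfer matrix [11], as in [1, §4.2]. Two commutators replace the Lauricella summations used there, and we justify differentiating the infinite trace.

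### 1.3 Dual process

The derivative of Lemma 3.2 gives the absorbing duality of [1, §5.1], which is Theorem 5.1. The proof passes through the hidden parameter intertwining, known for one species from [13]. We do not revisit the other dualities of [1] or the commutativity of the transfer matrices.

### 1.4 Organization of the paper

Section 2 writes the process in terms of polynomials. Section 3 proves the main theorem and can be read on its own. Sections 4 and 5 contain the two applications. The Appendix checks the boundary Yang–Baxter equations.

## 2 Models

### 2.1 Markov generator

Fix $s>0$. Each site $\ell=1,\dots,N$ carries $m^\ell\in\mathbb N_0^M$. We use multi-index notation, with $|k|$ the sum of the entries of $k$. A group $k$ with $0\ne k\le m$ jumps from a site in state $m$ to a given neighbour at rate
$$\varphi_s(k,m)=\binom mk\int_0^1\alpha^{2s+|m|-|k|-1}(1-\alpha)^{|k|-1}\,d\alpha .$$
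Each reservoir removes particles from the adjacent site at the same rates. It injects $k\neq0$ at rate $\Gamma(|k|)\beta^k/k!$, where $\beta=\beta_l$ or $\beta_r$ has positive entries and $|\beta|<1$. We put $\rho=\beta/(1-|\beta|)$ and call the generator $\mathcal L$.

In the dual process, with generator $\widetilde{\mathcal L}$, the reservoirs are replaced by absorbing sites $0$ and $N+1$.

### 2.2 The stochastic Hamiltonian

Attach a row $z_\ell$ of $M$ variables to site $\ell$, with gradient the column $\partial_\ell$. Encode a configuration by the monomial $z^m$. If $c(m,m')$ are the jump rates, the Hamiltonian is
$$\mathcal Hz^m=\sum_{m'}c(m,m')(z^m-z^{m'}).$$

Put $\mathsf n_{ij}=(z_i-z_j)\partial_i$ and
$$h(n)=\psi(n+2s)-\psi(2s)=\int_0^1\frac{\alpha^{2s-1}}{1-\alpha}(1-\alpha^n)\,d\alpha .$$
The operator $\alpha^{\mathsf n_{ij}}$ substitutes $\alpha z_i+(1-\alpha)z_j$ for $z_i$. Expanding binomially gives
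$$h(\mathsf n_{ij})z_i^m=\sum_{0\ne k\le m}\varphi_s(k,m)\,(z_i^m-z_i^{m-k}z_j^k).$$
So $h(\mathsf n_{ij})$ describes the jumps from $i$ to $j$, and setting $z_j=\mathbf 1=(1,\dots,1)$ describes removal. With $w=z-\mathbf 1$, injection is multiplication by
$$\sum_{k\ne0}\Gamma(|k|)\frac{\beta^k}{k!}(1-z^k)=\log\frac{1-\beta\cdot z}{1-|\beta|}=\log(1-\rho\cdot w).$$
Therefore
$$\mathcal H=\mathcal B_1(\rho_l)+\sum_{\ell=1}^{N-1}H_{\ell,\ell+1}+\mathcal B_N(\rho_r),\tag{2.1}$$
$$H_{ij}=h(\mathsf n_{ij})+h(\mathsf n_{ji}),\qquad \mathcal B(\rho)=h(w\partial)+\log(1-\rho\cdot w).$$

## 3 The factorised R-matrix

### 3.1 Lax matrices

Let the row $z$ and the column $\partial$ be $M$ pairs of oscillators, written $\bar{\mathbf A}$ and $\mathbf A$ in [1]. Put $\mathsf n=z\partial$. The Lax matrix is
$$L(u_1,u_2)=\begin{pmatrix}u_1-z\partial& z\big((u_1-u_2+1)I-\partial z\big)\\ \partial&(u_2-1)I+\partial z\end{pmatrix}.\tag{3.1}$$
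On two sites with representation labels $\mu^{[1]},\mu^{[2]}$, set $x_i=x+\mu_i^{[1]}$ and $y_i=y+\mu_i^{[2]}$. The two factors are
$$R^-(x_1,x_2|y_1)=\kappa_-\frac{\Gamma(\mathsf n_{12}+x_2-y_1)}{\Gamma(\mathsf n_{12}+x_2-x_1)},\qquad
R^+(x_2|y_1,y_2)=\kappa_+\frac{\Gamma(\mathsf n_{21}+x_2-y_1)}{\Gamma(\mathsf n_{21}+y_2-y_1)},\tag{3.2}$$
where $\mathsf n_{ij}=(z_i-z_j)\partial_i=e^{-z_j\partial_i}\,\mathsf n_i\,e^{z_j\partial_i}$.

These formulas make sense on $V\otimes V$ whenever $\mathsf n$ is diagonalisable on the oscillator module $V$ and $z_1\partial_2$, $z_2\partial_1$ are locally nilpotent. We allow any such $V$. This includes the Fock space $\mathbb C[z]$ and both integral representations of [1]. Applied to a fixed vector, all the identities below are meromorphic in the parameters, so we take the parameters generic.

We take either $\kappa_\pm=1$ or the stochastic normalisation
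$$\kappa_-=\frac{\Gamma(x_2-x_1)}{\Gamma(x_2-y_1)},\qquad \kappa_+=\frac{\Gamma(y_2-y_1)}{\Gamma(x_2-y_1)}.\tag{3.3}$$
Any other choice only rescales the operators.

### 3.2 The factorisation theorem

**Theorem 3.1 (Factorised R-matrix [1]).** *The operators (3.2) satisfy*
$$R^-(x_1,x_2|y_1)\,L_1(x_1,x_2)L_2(y_1,y_2)=L_1(y_1,x_2)L_2(x_1,y_2)\,R^-(x_1,x_2|y_1),\tag{3.4}$$
$$R^+(x_2|y_1,y_2)\,L_1(x_1,x_2)L_2(y_1,y_2)=L_1(x_1,y_2)L_2(y_1,x_2)\,R^+(x_2|y_1,y_2).\tag{3.5}$$
*With $P$ the permutation of the sites,*
$$R(x-y):=P\,R^+(x_2|x_1,y_2)R^-(x_1,x_2|y_1)=P\,R^-(x_1,y_2|y_1)R^+(x_2|y_1,y_2),\tag{3.6}$$
*and this operator solves the Yang–Baxter equation*
$$R(x-y)\,L_1(x_1,x_2)L_2(y_1,y_2)=L_2(y_1,y_2)L_1(x_1,x_2)\,R(x-y).\tag{3.7}$$

### 3.3 Proof of Theorem 3.1

We first work on polynomials, with the normalisation (3.3). Lemma 3.2 describes how $R^\pm$ act on a generating function, and Lemma 3.3 does the same for $L$. Together they give (3.4) and (3.5). We then pass to a general module and compare the two orders.

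Let $\lambda=(\lambda_0,\dots,\lambda_M)^t$ be a column of parameters, and put
$$v_i=(1,z_i),\qquad t_i=v_i\lambda,\qquad \Pi_i=\frac{\lambda v_i}{t_i}.$$
Functions of $\lambda$ are formal power series at $(1,0,\dots,0)^t$. The Taylor coefficients of $t^{-a}$ include nonzero multiples of all monomials $z^m$, unless $a\in\{0,-1,\dots\}$. So it suffices to test an operator identity on $t^{-a}$.

The matrices $\Pi_1,\Pi_2$ project onto the same line, so $\Pi_i\Pi_j=\Pi_j$. The matrix of operators $E=(\lambda_A\,\partial/\partial\lambda_B)_{A,B=0}^M$ commutes with $R^\pm$, since it acts only on $\lambda$. It satisfies
$$E\,t_1^pt_2^q=(p\Pi_1+q\Pi_2)\,t_1^pt_2^q .$$

**Lemma 3.2.** *With $(a)_n=\Gamma(a+n)/\Gamma(a)$ and $i\ne j$,*
$$\frac{(b)_{\mathsf n_{ij}}}{(a)_{\mathsf n_{ij}}}\;t_i^{-a}=t_i^{-b}\,t_j^{\,b-a}.$$

*Proof.* Expand $t_i^{-a}=\sum_k\frac{(a)_k}{k!}(t_j-t_i)^k\,t_j^{-a-k}$. On the $k$-th term $\mathsf n_{ij}$ has eigenvalue $k$, so the operator replaces $(a)_k$ by $(b)_k$. Now sum the binomial series. ∎

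**Lemma 3.3.** *On one site, with $L=L(u_1,u_2)$ and any polynomial $f$:*

- *(a)* $\Pi\,(Lf)=u_1f\,\Pi$ *and* $(Lf)(\Pi-I)=u_2f\,(\Pi-I)$;
- *(b)* $L(u_1+\delta,u_2)(t^\delta f)=t^\delta\,(Lf+\delta f\,\Pi)$;
- *(c)* $L\,t^{u_1-u_2}=\big(u_2+(u_1-u_2)\Pi\big)t^{u_1-u_2}=(u_2+E)\,t^{u_1-u_2}$.

*Proof.* Formula (3.1) says that
$$Lf=u_2f\,I+\begin{pmatrix}(u_1-u_2)f-z\partial f\\ \partial f\end{pmatrix}v .$$
Hence $v(Lf)=u_1fv$. Together with $v(\Pi-I)=0$, this gives (a). In (b), the Leibniz rule adds $\delta t^{\delta-1}f\lambda$ to the column. Part (c) follows from (b) with $f=1$, because $L(u_2,u_2)1=u_2I$. ∎

We also use that $L_1L_2$ sends $f(z_1)g(z_2)$ to the matrix product $(L_1f)(L_2g)$. Moreover, $R^-$ commutes with functions of $z_2$, and $R^+$ with functions of $z_1$.

**Equation (3.4).** Apply both sides to $t_1^{x_1-x_2}g(z_2)$. Put
$$\delta=x_1-y_1,\qquad A=x_2+(y_1-x_2)\Pi_1,\qquad B=L_2(y_1,y_2)g .$$
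By Lemma 3.2, $R^-t_1^{x_1-x_2}=t_1^{y_1-x_2}t_2^{\delta}=:\Phi$. By (c) and (b),
$$\begin{aligned}
\text{left side}&=\big[(x_2+E)\Phi\big]B=\Phi\,(A+\delta\Pi_2)B,\\
\text{right side}&=\big[L_1(y_1,x_2)t_1^{y_1-x_2}\big]\big[L_2(x_1,y_2)(t_2^\delta g)\big]=\Phi\,A(B+\delta g\Pi_2).
\end{aligned}$$
These agree, because (a) and $\Pi_1\Pi_2=\Pi_2$ give $\Pi_2B=y_1g\,\Pi_2=g\,A\Pi_2$.

**Equation (3.5).** Apply both sides to $f(z_1)t_2^{y_1-y_2}$. Put
$$\delta=x_2-y_2,\qquad A=L_1(x_1,x_2)f,\qquad B=x_2+(y_1-x_2)\Pi_2,\qquad Q=\Pi_1-I .$$
Now $R^+t_2^{y_1-y_2}=t_1^\delta t_2^{y_1-x_2}=:\Phi$. Since $L_1(x_1,y_2)=L_1(x_1+\delta,x_2)-\delta$, parts (c) and (b) give
$$\begin{aligned}
\text{left side}&=A\,(y_2+E)\Phi=\Phi\,A(B+\delta Q),\\
\text{right side}&=\big[L_1(x_1,y_2)(t_1^\delta f)\big]\big[L_2(y_1,x_2)t_2^{y_1-x_2}\big]=\Phi\,(A+\delta fQ)B.
\end{aligned}$$
These agree, because (a) and $Q\Pi_2=0$ give $AQ=x_2f\,Q=f\,QB$.

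**Other modules.** Both equations have the form $r(n)S=S'r(n)$. Here $n=\mathsf n_{ij}$, the function $r$ is a ratio of Gamma functions, and $S,S'$ have entries in the oscillator algebra. Split $S=\sum_{k\in\mathbb Z}S_k$ with $[n,S_k]=kS_k$, and likewise $S'$. Write the rational function $r(n+k)/r(n)$ as $p_k(n)/q_k(n)$. In any allowed module, the equation is equivalent to $S_kp_k(n)=S_k'q_k(n)$ for all $k$. These are identities in the oscillator algebra. They hold on polynomials, where the algebra acts faithfully, so they hold in every module.

**Equation (3.7).** Exchange $x_1,y_1$ by (3.4), then exchange $x_2,y_2$ by (3.5), and multiply by $P$.

**Equality of the two orders.** With (3.3), the prefactors multiply to $\Gamma(y_2-x_1)/\Gamma(x_2-y_1)$ in both orders. So we may take $\kappa_\pm=1$. Put $n=\mathsf n_{21}$ and
$$W=\mathsf n_{21}-\mathsf n_{12}=e^{-z_1\partial_2}\,(z_2\partial_1)\,e^{z_1\partial_2}.$$
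Then $W$ is locally nilpotent and $[n,W]=W$, so $\mathsf n_{12}=e^Wne^{-W}$. The functional equation of $\Gamma$ gives
$$\Big[W,\frac{\Gamma(n+b)}{\Gamma(n+a)}\Big]=(a-b)\,W\,\frac{\Gamma(n+b)}{\Gamma(n+a+1)} .$$
The $j$-fold commutator is therefore $(a-b)_j\,\Gamma(n+a)^{-1}W^j\,\Gamma(n+b)$. Dividing by $j!$ and summing,
$$\frac{\Gamma(\mathsf n_{12}+b)}{\Gamma(\mathsf n_{12}+a)}=\frac1{\Gamma(n+a)}\,(1-W)^{b-a}\,\Gamma(n+b).$$
Insert this for $R^-$ in (3.6). In either order two adjacent Gamma functions cancel, leaving
$$P\,\frac1{\Gamma(n+y_2-x_1)}\,(1-W)^{x_1-y_1}\,\Gamma(n+x_2-y_1).$$
This completes the proof of Theorem 3.1. ∎

## 4 The open spin chain

We now work on polynomials, with $\mu_1=\frac12-s$ and $\mu_2=\frac12+s$ at every site. With the normalisation (3.3),
$$R(x)=P\,\frac{(2s)_{\mathsf n_{12}}}{(2s-x)_{\mathsf n_{12}}}\,\frac{(2s+x)_{\mathsf n_{21}}}{(2s)_{\mathsf n_{21}}},\qquad R(0)=P,\qquad R'(0)=PH_{12}.$$

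### 4.1 K-matrices

Following [1], put $X_\rho=(\rho\cdot z)(\mathsf n+2s)$ and $D_\rho=e^{-\mathbf 1\partial}e^{X_\rho}$, read as a formal power series in $\rho$. The K-matrices are
$$\mathcal K(x)=D_{\rho_r}\frac{(2s+x)_{\mathsf n}}{(2s-x)_{\mathsf n}}D_{\rho_r}^{-1},\qquad
\widetilde{\mathcal K}(x)=D_{\rho_l}\,\tilde k_{\mathsf n}(x)\,D_{\rho_l}^{-1},\qquad \tilde k_n(x)=\frac{(-x)_n}{(x+M+1)_n}.$$

Shift $x$ and $y$ by the same amount in (3.7) and take the linear term. This shows that $R(x)$ commutes with the entries of $L_1+L_2$. The exponents in $D_\rho$ are linear combinations of entries of $L$, so $R(x)$ commutes with $D_\rho\otimes D_\rho$.

**Lemma 4.1.** $D_\rho\,h(\mathsf n)\,D_\rho^{-1}=\mathcal B(\rho)$.

*Proof.* Since $h(n+1)-h(n)=1/(n+2s)$, we have
$$[X_\rho,h(\mathsf n)]=-\rho\cdot z,\qquad [X_\rho,(\rho\cdot z)^k]=k(\rho\cdot z)^{k+1}.$$
Hence
$$e^{X_\rho}h(\mathsf n)e^{-X_\rho}=h(\mathsf n)-\sum_{k\ge1}\frac{(\rho\cdot z)^k}{k}=h(\mathsf n)+\log(1-\rho\cdot z).$$
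Conjugation by $e^{-\mathbf 1\partial}$ replaces $z$ by $w$. ∎

A version of this splitting is used for the heat conduction model in [12] and [1, §5.3].

### 4.2 Transfer matrix and Hamiltonian

Let
$$T(x)=\operatorname{tr}_a\big(\widetilde{\mathcal K}_a R_{a1}\cdots R_{aN}\,\mathcal K_a\,R_{Na}\cdots R_{1a}\big),$$
with all factors evaluated at $x$. The trace is taken in the eigenbasis $D_{\rho_l}z^m$ of $\widetilde{\mathcal K}$, order by order in $\rho_l,\rho_r$.

**Theorem 4.2 (Hamiltonian [1]).** *The trace converges for $-\min(2s,\frac12)<x\le0$, and $T(0)=I$. With the derivative taken from the left,*
$$\mathcal H=\frac12\Big(\partial_x\log T(x)\big|_{x=0}+\sum_{j=1}^M\frac1j\Big).$$

*Proof.* Put $D=D_{\rho_l}$ and
$$U(x)=R_{a1}\cdots R_{aN}\,(D^{-1}\mathcal KD)_a\,R_{Na}\cdots R_{1a}.$$
Let $U_m$ be its diagonal element at $z_a^m$ in the auxiliary space. By the invariance of $R$,
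$$(D^{\otimes N})^{-1}\,T(x)\,D^{\otimes N}=U_0(x)+\sum_{m\ne0}\tilde k_{|m|}(x)\,U_m(x).\tag{4.1}$$
At $x=0$ we have $U=I$, and $\tilde k_n=0$ for $n\geq1$. So $T(0)=I$. The product rule and Lemma 4.1 give
$$U'(0)=2H_{a1}+2\sum_{\ell=1}^{N-1}H_{\ell,\ell+1}+2\big(D^{-1}\mathcal B(\rho_r)D\big)_N .$$
Applying $H_{a1}$ to a function of $z_1$ and setting $z_a=0$ gives $h(\mathsf n_1)=(D^{-1}\mathcal B(\rho_l)D)_1$. Thus $U_0'(0)$ becomes $2\mathcal H$ once the conjugation is undone. The remaining terms of (4.1) contribute
$$\sum_{m\neq0}\tilde k'_{|m|}(0)=-\sum_{n\ge1}\binom{n+M-1}{n}\frac{(n-1)!}{(M+1)_n}=-\sum_{n\ge1}\frac M{n(n+M)}=-\sum_{j=1}^M\frac1j .$$

It remains to justify termwise differentiation. Norm a polynomial by the sum of the absolute values of its coefficients. For $0<b<a$, the ratio $(b)_n/(a)_n$ is the mean of $\alpha^n$ under a Beta law on $[0,1]$. So for $-2s<x<0$, each factor of $R(x)$ is an average of substitutions of norm one.

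Likewise, $D^{-1}\mathcal KD$ is an average of $e^X\alpha^{\mathsf n}e^{-X}=e^{(1-\alpha)X}\alpha^{\mathsf n}$, where $X=X_{\rho_r-\rho_l}$. On polynomials of degree $n$, its coefficients of order $j$ in $\rho_l,\rho_r$ are bounded by a constant, depending on $j$, times
$$\binom{n+j}{j}(1-\alpha)^j\alpha^n\le1 .$$
Hence each coefficient of $U_m(x)$ is bounded uniformly in $m$ and $x$. Finally, for $\varepsilon<\frac12$,
$$\sum_{|m|=n}|\tilde k_n(x)/x|=O(n^{2\varepsilon-2})\quad\text{uniformly on }-\varepsilon\le x<0.$$
Dominated convergence applies to (4.1) and to its difference quotient at $0$. ∎

## 5 Stochastic duality

**Theorem 5.1 (Absorbing duality [1]).** *The function*
$$\mathfrak F(m,\xi)=\rho_l^{\xi^0}\rho_r^{\xi^{N+1}}\prod_{\ell=1}^N\frac1{(2s)_{|\xi^\ell|}}\frac{m^\ell!}{(m^\ell-\xi^\ell)!}$$
*satisfies $(\mathcal L\,\mathfrak F(\cdot,\xi))(m)=(\widetilde{\mathcal L}\,\mathfrak F(m,\cdot))(\xi)$.*

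*Proof.* Encode dual configurations by monomials $\theta^\xi$ in variables $\theta_0,\dots,\theta_{N+1}$. By Section 2.2, the dual Hamiltonian is
$$\widetilde{\mathcal H}=\sum_{\ell=1}^N\sum_\pm h\big((\theta_\ell-\theta_{\ell\pm1})\partial_{\theta_\ell}\big).$$
It does not differentiate in $\theta_0$ or $\theta_{N+1}$, which we identify with $\rho_l$ and $\rho_r$. Put
$$\Phi=\prod_{\ell=1}^N(1-\theta_\ell\cdot w_\ell)^{-2s},\qquad [i,j]=\log(1-\theta_i\cdot w_j).$$
Differentiating Lemma 3.2 in $b$ at $a=b=2s$ gives
$$h(\mathsf n_{ij})\,t_i^{-2s}=\log(t_j/t_i)\,t_i^{-2s}.$$
Use this once in the variables $w$, with (2.1), and once in the variables $\theta$. The result is the same:
$$\mathcal H\Phi=\sum_{\ell=1}^N\big([\ell-1,\ell]+[\ell+1,\ell]-2[\ell,\ell]\big)\,\Phi=\widetilde{\mathcal H}\Phi .$$

Now consider the linear functional
$$F_\xi(f)=\rho_l^{\xi^0}\rho_r^{\xi^{N+1}}\prod_{\ell=1}^N\frac{\partial_\ell^{\xi^\ell}}{(2s)_{|\xi^\ell|}}\,f\,\Big|_{w=0}.$$
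It satisfies $F_\xi(z^m)=\mathfrak F(m,\xi)$ and $F_\xi(\Phi)=\theta^\xi$. Writing $\widetilde{\mathcal H}\theta^\xi=\sum_\eta\widetilde{\mathcal H}_{\eta\xi}\theta^\eta$, we obtain
$$F_\xi(\mathcal H\Phi)=\widetilde{\mathcal H}\theta^\xi=\sum_\eta\widetilde{\mathcal H}_{\eta\xi}F_\eta(\Phi).$$
The Taylor coefficients of $\Phi$ in $\theta_1,\dots,\theta_N$ span all polynomials, so we may replace $\Phi$ by $z^m$ in the outer terms. Since $|\beta_l|,|\beta_r|<1$, the series $\mathcal Hz^m$ converges near $z=\mathbf 1$, and $F_\xi$ can be applied termwise. The resulting identity is the claim. ∎

## Appendix: The boundary Yang–Baxter equations

The proofs above do not use this appendix. For completeness we check that the K-matrices solve the boundary equations, by matching powers of $y$ as in [1, §4.1]. The diagonal solution is due to Tsuboi [14].

Write $L(x)=L(x+\mu_1,x+\mu_2)$ and $\sigma=\operatorname{diag}(1,-I)$. For a parameter $q$, put
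$$K(y)=q+y\sigma,\qquad k(n)=\frac{(\mu_2-q+x)_n}{(\mu_2-q-x)_n},\qquad k=k(\mathsf n).$$
We claim that
$$L(x-y)\,k\,L(x+y)\,K(y)=K(y)\,L(x+y)\,k\,L(x-y).\tag{A.1}$$

Set $Y=[L(x),k]$ and $Z=L(x)\,k\,L(x)$. Then $L(x\mp y)\,k\,L(x\pm y)=Z\pm yY-y^2k$. So (A.1) amounts to
$$\sigma Y+Y\sigma=0,\qquad [\sigma,Z]=2qY.$$
The first relation holds because the diagonal blocks of $L(x)$ commute with $\mathsf n$.

For the second, let $L_+=-z(\mathsf n+2s)$ be the upper right block of $L(x)$. The off-diagonal blocks of $Z$ are $L_+\omega(\mathsf n)$ and $\omega(\mathsf n)\partial$. Those of $Y$ are $L_+\Delta(\mathsf n)$ and $-\Delta(\mathsf n)\partial$. Here
$$\omega(n)=(n+\mu_2+x)k(n)-(n+\mu_2-x)k(n+1),\qquad \Delta(n)=k(n)-k(n+1).$$
The second relation therefore follows from $\omega=q\Delta$, which is the recurrence for $k$.

Taking $q=\frac12-s$ gives the diagonal part of $\mathcal K$. Taking $q=s-\frac M2$ and replacing $(x,y)$ by $(-x-\frac{M+1}2,-y-\frac{M+1}2)$ gives the dual equation and $\tilde k_{\mathsf n}$. Since $L$ is $gl(M+1)$-invariant, both equations persist when $k$ is conjugated by $D_\rho$ and $K$ by the corresponding matrix in the fundamental representation.

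## References

1. F. Casini, R. Frassek, C. Giardinà, *The boundary-driven multispecies harmonic process*, arXiv:2607.26262.
2. R. Frassek, C. Giardinà, J. Kurchan, *Non-compact quantum spin chains as integrable stochastic particle processes*, J. Stat. Phys. 180 (2020) 135–171.
3. A. Kuniba, V. V. Mangazeev, S. Maruyama, M. Okado, *Stochastic R matrix for $U_q(A_n^{(1)})$*, Nucl. Phys. B 913 (2016) 248–277.
4. G. Bosnjak, V. V. Mangazeev, *Construction of R-matrices for symmetric tensor representations related to $U_q(\widehat{sl}_n)$*, J. Phys. A 49 (2016) 495204.
5. S. E. Derkachov, *Factorization of the R-matrix. I*, arXiv:math/0503396.
6. S. E. Derkachov, A. N. Manashov, *Factorization of the transfer matrices for the quantum $sl(2)$ spin chains and Baxter equation*, arXiv:nlin/0512047.
7. S. E. Derkachov, A. N. Manashov, *Factorization of R-matrix and Baxter Q-operators for generic $sl(N)$ spin chains*, J. Phys. A 42 (2009) 075204, arXiv:0809.2050.
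8. D. Chicherin, R. Kirschner, *Yangian symmetric correlators*, arXiv:1306.0711.
9. R. Kirschner, *Intertwiners of Yangian representations*, arXiv:2508.11980.
10. V. M. Goncharenko, A. P. Veselov, *Yang–Baxter maps and matrix solitons*, arXiv:math-ph/0303032.
11. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375–2389.
12. C. Franceschini, R. Frassek, C. Giardinà, *Integrable heat conduction model*, J. Math. Phys. 64 (2023) 043304.
13. C. Giardinà, F. Redig, B. van Tol, *Intertwining and propagation of mixtures for generalized KMP models and harmonic models*, J. Stat. Phys. 192 (2025) 21.
14. Z. Tsuboi, *On diagonal solutions of the reflection equation*, J. Phys. A 52 (2019) 155201.
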